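# Stable dark solitons near the Mott-insulator–superfluid phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standing dark solitons of the Bose-Hubbard model are treated analytically within the time-dependent Gutzwiller theory. Earlier numerical work found them to be unstable throughout the superfluid phase. We prove that the modes found there exist exactly in that phase, and that in two or more dimensions they always have a transverse instability. We then show that stable dark solitons exist nevertheless. The nodal plane of an on-site soliton can be filled with excited Fock states, which turn it into a Josephson junction favoring the phase jump $\pi$. In every dimension, and at every superfluid point with $\mu>-U$, this gives infinitely many solitons that are linearly stable against both longitudinal and transverse perturbations. Along the whole boundary of each Mott lobe with filling $n\ge3$, it suffices to remove two or three atoms from every site of the nodal plane.

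## I. Introduction

Dark solitons were among the first nonlinear excitations created in atomic Bose-Einstein condensates [1]. In more than one dimension they usually decay by bending of the nodal plane, the snake instability [2]. A lattice changes their stability considerably. In the one-dimensional discrete nonlinear Schrödinger equation (DNSE) at weak tunneling, off-site solitons are unstable and on-site solitons are stable. The latter lose stability when an internal mode of negative energy meets the phonon band [3–5]. Such resonances also play a role in the transverse stability of bright line solitons of the DNSE [6].

Less is known when on-site quantum fluctuations are strong. Quantum and semiclassical simulations have addressed one-dimensional chains [7], and solitons of hard-core bosons were obtained in Ref. [8]. The transition between the Mott insulator (MI) and the superfluid (SF) was considered by Krutitsky, Larson and Lewenstein [9]; see also the review [10]. They computed on-site and off-site solitons of the Gutzwiller equations and tested them against perturbations that are uniform along the nodal plane. Both types turned out to be unstable, although the on-site modes were long-lived in small regions between the Mott lobes. The homogeneous ground state of these equations has recently been analyzed rigorously [11]. We know of no rigorous result on their solitons, and of no stable dark soliton near the transition.

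This raises the question whether the decay is unavoidable. We show that it is not. The mean field vanishes on the nodal plane of an on-site soliton, so each site of that plane may hold any integer number of atoms. Reference [9] used the number with the lowest energy. For $\mu>-U$, any other choice reverses the sign of the second-order coupling across the plane. This is a bosonic counterpart of the negative Josephson coupling through a correlated impurity [12]. The price is a mode of negative energy, which can be placed in a gap of the spectrum.

Our main result is that *linearly stable dark solitons exist at every SF point with $\mu>-U$, in every dimension*. This range of $\mu$ contains all the Mott lobes. No external potential, transverse confinement or cutoff in the occupation number is used.

Section II introduces the equations, and Sec. III collects the properties of the ground state. The solitons are constructed in Sec. IV. In Sec. V we prove that the modes of Ref. [9] are transversely unstable, and derive a stability criterion for the new ones. The criterion is verified in Sec. VI, first near the lobes and then at an arbitrary SF point. Section VII summarizes the results and their limitations.

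## II. The model

We use units with $U=\hbar=1$ and consider the Bose-Hubbard Hamiltonian on $\mathbb Z^d$,

$$
\hat H=-J\sum_{\bf i,j}A_{\bf ij}\,a^\dagger_{\bf i}a_{\bf j}+\sum_{\bf i}\varepsilon_{\hat n_{\bf i}},\qquad \varepsilon_n=\tfrac12n(n-1)-\mu n .
\tag{1}
$$

Here $J>0$, and $A$ is the nearest-neighbor adjacency matrix, with $\|A\|=2d$. The Gutzwiller state is a product of normalized single-site vectors $c_{\bf i}$, which obey [9,10]

$$
i\dot c_{\bf i}=h(\eta_{\bf i})c_{\bf i},\qquad h(\eta)=\varepsilon_{\hat n}-\eta a^\dagger-\eta^*a,\qquad \eta=JA\psi .
\tag{2}
$$

The order parameter is $\psi_{\bf i}=\langle c_{\bf i},ac_{\bf i}\rangle$. In a stationary state each $c_{\bf i}$ is, up to a time-dependent phase, an eigenvector $\phi_{\bf i}$ of $h(\eta_{\bf i})$.

Adding an atom to the Fock state $|m\rangle$ costs $\Delta_m^+=m-\mu$, and removing one costs $\Delta^-_m=1-\Delta_m^+$. The susceptibility of this state is

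$$
\chi_m(\omega)=\frac{m+1}{\Delta^+_m-\omega}+\frac{m}{\Delta^-_m+\omega}
=\frac{1+\mu+\omega}{(\Delta^+_m-\omega)(\Delta^-_m+\omega)} .
\tag{3}
$$

Let $n_0$ minimize $\varepsilon_n$, and put $\bar\chi=\chi_{n_0}(0)$. For $\mu=0,1,2,\dots$ there are two minimizers, and we put $\bar\chi=\infty$. Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Ground state

For $\eta>0$, the Perron-Frobenius theorem shows that $h(\eta)$ has a nondegenerate ground state $\phi$ with components $\phi_n>0$. We denote its energy by $e$ and write $F(\eta)=\langle\phi,a\phi\rangle$. Iteration of the eigenvalue equation bounds all moments of $\hat n$, uniformly for bounded $\eta$ and $\mu$.

We need the inequalities

$$
0<F'(\eta)<F(\eta)/\eta .
\tag{4}
$$

The upper bound was proved by Farhat, Lemm, Périce and Petrat [11] from a Griffiths-type correlation inequality. We give an elementary derivation, whose notation is used later.

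Let $P$ project on the orthogonal complement of $\phi$, and define

$$
D=(h-e)\big|_{\phi^\perp},\qquad b=Pa^\dagger\phi,\qquad b'=Pa\phi,\qquad p_\pm=b\pm b' .
\tag{5}
$$

First-order perturbation theory gives $d\phi/d\eta=D^{-1}p_+$. The commutator $[h,\hat n]=\eta(a^\dagger-a)$ gives $DP\hat n\phi=\eta p_-$. Therefore

$$
F'=\langle p_+,D^{-1}p_+\rangle,\qquad F/\eta=\langle p_-,D^{-1}p_-\rangle .
\tag{6}
$$

It remains to show that $F'-F/\eta=4\langle b,D^{-1}b'\rangle$ is negative.

In terms of $r_n=\sqrt{n+1}\,\phi_{n+1}/\phi_n$, the eigenvalue equation reads $(\varepsilon_n-e)/\eta=r_n+n/r_{n-1}$, where the last term is absent for $n=0$. We claim that $r_n$ decreases strictly. Otherwise there is a maximal run $r_i\le\dots\le r_j$ with $i<j$. The run is finite, because an infinite one would force $r_n\sim n^2/2\eta$, and $\phi$ would not be normalizable. At its two ends the eigenvalue equation gives

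$$
\frac{\varepsilon_{j+1}-\varepsilon_j}{\eta}<\frac1{r_j}\le\frac1{r_i}\le\frac{\varepsilon_{i+1}-\varepsilon_i}{\eta},
$$

which contradicts the convexity of $\varepsilon_n$.

Now write $(D^{-1}b')_n=\phi_ng_n$. Multiplying the equation for $g$ by $\phi_k$ and summing over $k\le n$, we find

$$
\eta\sqrt{n+1}\,\phi_n\phi_{n+1}(g_n-g_{n+1})=\sum_{k\le n}\phi_k^2(r_k-F)>0 ,
$$

since $F$ is the mean of the decreasing sequence $r_k$ with weights $\phi_k^2$. Thus $\langle b,D^{-1}b'\rangle$ is the covariance of the increasing sequence $n/r_{n-1}$ and the decreasing sequence $g_n$. It is negative, which proves Eq. (4).

The ratio $F/\eta$ is therefore strictly decreasing. It tends to $\bar\chi$ as $\eta\to0$, by perturbation theory. It tends to zero as $\eta\to\infty$, because $e\le0$ implies $F^2\le\langle\hat n\rangle=O(\eta^{2/3})$. Hence the equation $\psi_\infty=F(2dJ\psi_\infty)$ has a positive solution, which is unique, exactly when

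$$
2dJ\bar\chi>1 .
\tag{7}
$$

This is the SF phase. The field $\eta_\infty=2dJ\psi_\infty$ tends to zero when $(\mu,J)$ approaches the phase boundary or the axis $J=0$. Indeed, it stays bounded, and a nonzero limit would solve the self-consistency equation at the limiting point.

## IV. Standing solitons

Following Ref. [9], we look for stationary states with a real order parameter that depends only on $l=i_1$ and is antisymmetric about a point $l_0$. On-site modes have $l_0=0$. Off-site modes have $l_0=1/2$, and we consider them only for $d\ge2$. We require $\psi_l>0$ for $l\ge1$ and $\psi_l\to\psi_\infty$ as $l\to\infty$. Every site with a nonzero field is in its local ground state, so that

$$
\psi_l=F(\eta_l),\qquad \eta_l=J[\psi_{l-1}+\psi_{l+1}+2(d-1)\psi_l],\qquad l\ge1,
\tag{8}
$$

with $\psi_0=0$ or $\psi_0=-\psi_1$, respectively. In both cases $\eta_l$ is a combination of $\psi_1,\psi_2,\dots$ with nonnegative coefficients. The states of the left half follow by reflection and multiplication by $(-1)^{\hat n}$.

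**Result 1.** *In the SF phase, Eq. (8) has exactly one such solution of each type, and it is nondecreasing in $l$. Outside the SF phase it has no bounded positive solution.*

For existence, let $s_l=s\sin[\pi(l-l_0)/R]$ for $0<l-l_0<R$, and $s_l=0$ for larger $l$. Wherever $s_l>0$, the field of this sequence is at least $2J[d-1+\cos(\pi/R)]s_l$. By Eq. (7), $F$ evaluated at this field exceeds $s_l$ if $R$ is large and $s$ is small.

Now iterate Eq. (8), starting from the constant $\psi_\infty$. Since $F$ is increasing, the iterates decrease, remain above $s_l$, and are nondecreasing in $l$. Their limit is a positive solution. Its value at infinity solves the homogeneous equation and thus equals $\psi_\infty$.

For uniqueness, suppose that two solutions have $t=\inf_l\psi_l'/\psi_l<1$. The ratio tends to one, so the infimum is attained at some $l$. There Eq. (4) gives $\psi_l'\ge F(t\eta_l)>t\psi_l$, a contradiction.

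Finally, $\psi_*=\sup_l\psi_l$ satisfies $\psi_*\le F(2dJ\psi_*)<2dJ\bar\chi\psi_*$, which requires Eq. (7). This proves Result 1.

The order parameter does not determine the on-site soliton completely. We call the plane $l=0$ its *core*. The field vanishes there, so any Fock state $|m_{\bf i}\rangle$ on a core site is stationary and has $\psi_{\bf i}=0$. Every choice of the numbers $m_{\bf i}$ thus gives an exact solution of Eq. (2), with the same condensate profile.

We refer to the off-site soliton, and to the on-site soliton with $m_{\bf i}\equiv n_0$, as the *lowest modes*. These are the states of Ref. [9].

A core site is called *inverted* if its occupation $m$ does not minimize $\varepsilon_m$. One of the energies $\Delta_m^\pm$ is then negative. We denote it by $-\Omega_m$, so that the other is $1+\Omega_m$. For $\mu>-1$, Eq. (3) gives $\chi_m(0)<0$. The second-order energy $-J^2\chi_m(0)|\psi_1+\psi_{-1}|^2$ of such a site is then smallest for the phase jump $\pi$. This is the physical origin of the stability proved below.

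## V. Stability of standing solitons

### A. Linear excitations

From now on the core contains only finitely many different occupation numbers. We define the quantities (5) on every site from the real vector $\phi_{\bf i}$ and its eigenvalue, and write

$$
c_{\bf i}=e^{i\theta_{\bf i}}(\sigma_{\bf i}\phi_{\bf i}+f_{\bf i}),\qquad f_{\bf i}\perp\phi_{\bf i},\qquad \sigma_{\bf i}=\sqrt{1-\|f_{\bf i}\|^2}.
$$

With site indices omitted, Eq. (2) becomes

$$
\begin{aligned}
i\dot f&=Df+PV(\sigma\phi+f)-\sigma^{-1}\,\mathrm{Re}\langle\phi,V(\sigma\phi+f)\rangle\, f,\\
\delta\psi&=\sigma\big(\langle b,f\rangle+\langle f,b'\rangle\big)+\langle f,(a-\psi)f\rangle ,
\end{aligned}
\tag{9}
$$

where $V=-\delta\eta\,a^\dagger-\delta\eta^*a$ and $\delta\eta=JA\,\delta\psi$.

We linearize and treat $u=f$ and $v=f^*$ as independent. For $w=(u,v)$ this gives

$$
i\dot w=\Sigma\mathcal Hw,\qquad \mathcal H=\mathcal D-JB^\dagger AB,
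\tag{10}
$$

with $\Sigma=\mathrm{diag}(1,-1)$ and $\mathcal D=\mathrm{diag}(D,D)$. The bounded operator $B$ assigns to each site the pair

$$
\alpha=\langle b,u\rangle+\langle b',v\rangle,\qquad \beta=\langle b',u\rangle+\langle b,v\rangle ,
\tag{11}
$$

which represents $(\delta\psi,\delta\psi^*)$. These are the Bogoliubov-de Gennes equations of Ref. [9], extended to arbitrary transverse dependence. On a core site only the levels $m\pm1$ enter $B$. The other levels are free oscillators with real frequencies, and we omit them in the linear analysis.

We write $\mathcal H[w]=\langle w,\mathcal Hw\rangle$ and introduce the energy norm $\|w\|_E^2=\langle w,(1+|\mathcal D|)w\rangle$. It satisfies $\|w\|_E^2\le\mathcal H[w]+C\|w\|^2$. We call the soliton *linearly stable* if all solutions of Eq. (10) obey

$$
\|w(t)\|_E\le C(1+|t|)\,\|w(0)\|_E .
\tag{12}
$$

This excludes complex frequencies. The factor $|t|$ allows for the phase drift caused by a long-wavelength change of density, which also occurs in the homogeneous ground state.

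In the variables $x=(u+v)/\sqrt2$ and $y=(u-v)/i\sqrt2$ we have

$$
\dot x=L_-y,\qquad \dot y=-L_+x,\qquad L_\pm=D-Jp_\pm Ap_\pm^\dagger ,
\tag{13}
$$

and $\mathcal H[w]=L_+[x]+L_-[y]$. Outside the core, Eq. (6) and the Schwarz inequality give the sharp bounds

$$
\langle x_{\bf i},D_{\bf i}x_{\bf i}\rangle\ge\kappa_l^\pm|\langle p_{{\bf i}\pm},x_{\bf i}\rangle|^2,\qquad
\kappa^+_l=\frac1{F'(|\eta_l|)}>\kappa_l^-=\frac{\eta_l}{\psi_l}.
\tag{14}
$$

### B. Instability of the lowest modes

**Result 2.** *Let $d\ge2$. At every SF point, both lowest modes have perturbations growing as $e^{\Gamma t}$, with real $\Gamma>0$, for an open set of transverse wave vectors.*

On a core with $m=n_0$, the bounds (14) hold with $\kappa_0^\pm=1/\bar\chi\ge0$. A transverse wave vector $\bf q$ replaces $JA$ by $JA_0-\xi$, where

$$
(A_0g)_l=g_{l-1}+g_{l+1}+2(d-1)g_l,\qquad \xi=2J\sum_{j=2}^d(1-\cos q_j).
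$$

Put $\ell_\pm=\kappa^\pm-JA_0$. The minimum of $L_\pm[x]$ at fixed $g_l=\langle p_{l\pm},x_l\rangle$ is then $\langle g,(\ell_\pm+\xi)g\rangle$. Since $\kappa_l^-\to2dJ$, the essential spectrum of $\ell_-$ starts at zero, and that of $\ell_+$ is positive.

The bottom $-\lambda$ of the spectrum of $\ell_-$ is negative. Indeed, by Eq. (8) the sequence $\ell_-|\psi|$ vanishes except on the one or two central sites, where it equals $-2J\psi_1$. Take $g_l=\tau_l|\psi_l|+s\delta_{l0}$, with a cutoff $\tau$ equal to one near the center. Then

$$
\langle g,\ell_-g\rangle\le J\psi_\infty^2\sum_l(\tau_{l+1}-\tau_l)^2-4J\psi_1s+Cs^2 ,
$$

which is negative for small $s>0$ and slowly varying $\tau$. Moreover, $\kappa^-\ge0$ implies $\lambda\le2dJ\le4(d-1)J$. Every $\xi$ in $(0,\lambda)$ is therefore realized by some $\bf q$.

The bottom of the spectrum of $\ell_+$ lies strictly above $-\lambda$. For if it is negative, it belongs to an eigenvector without zeros, and $\kappa^+>\kappa^-$ outside the core. Hence, for all $\xi$ slightly below $\lambda$, we have $\ell_++\xi\ge c$, while $\ell_-+\xi$ has a negative direction.

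For these $\xi$, the form $L_+[x]$ controls $\|g\|^2$, and therefore also $\langle x,Dx\rangle$. These two quantities together control $\|x\|^2$. This remains true at integer $\mu$, where the zero mode of the core overlaps with $p_\pm$. Thus $L_+\ge c$. The same argument shows that $L_-\ge c$ on a subspace of finite codimension, although $L_-$ has a negative direction.

Consider $T(\Gamma)=L_-+\Gamma^2L_+^{-1}$. Its essential spectrum stays above $c$, and $T(0)$ has a negative eigenvalue. Since $L_+-L_-$ is bounded, $T(\Gamma)\ge2\Gamma-C$. By continuity, $T(\Gamma)y=0$ for some $\Gamma>0$ and $y\ne0$. Together with $x=-\Gamma L_+^{-1}y$, this gives a solution of Eq. (13) proportional to $e^{\Gamma t}$, which proves Result 2.

In particular, the result covers the regions between the lobes where Ref. [9] found very long lifetimes under planar perturbations.

### C. Linear stability of solitons with an inverted core

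We now assume that $\mu>-1$ and that every core site is inverted. The response of site $\bf i$ is the $2\times2$ matrix

$$
X_{\bf i}(\omega)=B_{\bf i}(\mathcal D_{\bf i}-\omega\Sigma)^{-1}B_{\bf i}^\dagger .
\tag{15}
$$

For a Fock state it equals $\mathrm{diag}[\chi_m(\omega),\chi_m(-\omega)]$.

**Result 3.** *Suppose there are finitely many disjoint closed disks in $\mathrm{Re}\,\omega>0$, centered on the real axis, with the following properties.*

*(i) Each frequency $\Omega_m$ of the core lies in the interior of a disk. The disks have a positive distance from the numbers $1+\Omega_m$ and from the union of the spectra of $D_{\bf i}$ outside the core.*

*(ii) On the boundary circles, $1-sJX(\omega)A$ is invertible for all $0\le s\le1$.*

*Then the soliton is linearly stable. In addition, the linearized order parameter on the core stays bounded for all times.*

We switch on the coupling gradually, as in Krein's stability theory [13], and put $\mathcal H_s=\mathcal D-sJB^\dagger AB$. The phonons reach zero frequency at $s=1$ and cannot be treated perturbatively. We control them by a positivity property.

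*Perturbations that vanish on the core.* Let $B_c$ be the part of $B$ belonging to the core. We first show that

$$
B_cw=0\quad\Longrightarrow\quad\mathcal H_s[w]\ge0\qquad(0\le s\le1).
\tag{16}
$$

On a core site the condition $\alpha=\sqrt{m+1}\,u_{m+1}+\sqrt m\,v_{m-1}=0$ gives

$$
\Delta_m^+|u_{m+1}|^2+\Delta_m^-|v_{m-1}|^2=\frac{1+\mu}{m+1}\,|v_{m-1}|^2\ge0 .
$$

The condition $\beta=0$ does the same for the other two components. For $m=0$ all components vanish. This proves Eq. (16) for $s=0$.

For $s=1$ we also use Eq. (14). If $g$ vanishes on the core, the relation $\eta=JA\psi$ yields

$$
\langle g,(\kappa^--JA)g\rangle=J\sum_{\langle{\bf ij}\rangle}\psi_{\bf i}\psi_{\bf j}\left|\frac{g_{\bf i}}{\psi_{\bf i}}-\frac{g_{\bf j}}{\psi_{\bf j}}\right|^2\ge0 .
$$

The sum runs over the bonds not touching the core, and on these $\psi_{\bf i}\psi_{\bf j}>0$. Since $\kappa^+>\kappa^-$, Eq. (16) follows for $s=1$. It then holds for all $s$ by linearity.

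*The modes of negative energy.* By (i) and (ii), $\mathcal H_s-\omega\Sigma$ is invertible on the circles. The symmetry $u\leftrightarrow v$ gives the same on their images under $\omega\to-\omega$. Let $\Pi_s$ be the spectral projector of $\mathcal L_s=\Sigma\mathcal H_s$ obtained by integrating the resolvent over all these circles, and let $N_s$ be its range.

The operators $\Pi_s$ and $\mathcal H_s\Pi_s$ are norm continuous in $s$. The inverse of $\mathcal L_s$ on $N_s$ is uniformly bounded, because the disks exclude zero. Also $\Pi_s^\dagger=\Sigma\Pi_s\Sigma$, so $N_s$ and $\ker\Pi_s$ are orthogonal with respect to the form $\mathcal H_s$.

We claim that, for every $s$, the form $\mathcal H_s$ is nonpositive on $N_s$, and $B_c$ maps $N_s$ onto all square-summable pairs $(\alpha,\beta)$ on the core. This is true for $s=0$, where $N_0$ consists of the $u$ and $v$ components of the levels $-\Omega_m$. We denote by $R_0$ the bounded inverse of $B_c|_{N_0}$.

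Suppose the claim holds for some $s$, and let $w\in N_s$. The vector $w'=\mathcal L_s^{-1}\Pi_s\Sigma w$ lies in $N_s$ and satisfies $\langle w,\mathcal H_sw'\rangle=\|w\|^2$. The Schwarz inequality for the form $-\mathcal H_s$ therefore gives

$$
\mathcal H_s[w]\le-c\|w\|^2 .
\tag{17}
$$

Next we apply Eq. (16) to $w-R_0B_cw$. Since $\mathcal H_sR_0$ is bounded, we get $0\le-c\|w\|^2+C\|w\|\,\|B_cw\|$, that is,

$$
\|B_cw\|\ge c\|w\| .
\tag{18}
$$

Thus $B_c|_{N_s}$ has a bounded inverse $R_s$. None of these constants depends on $s$.

For $s'$ near $s$ and $w\in N_{s'}$, continuity gives $\|\Pi_sw-w\|=o(1)\|w\|$ and $\mathcal H_{s'}[w]=\mathcal H_s[\Pi_sw]+o(1)\|w\|^2$. By Eq. (17), the latter is nonpositive. Furthermore, $B_c\Pi_{s'}R_s=1+o(1)$ is invertible, so $B_c|_{N_{s'}}$ is onto. The admissible step $|s'-s|$ is uniform, and finitely many steps lead to $s=1$.

*The remaining modes.* For $w\in\ker\Pi_1$, choose $z\in N_1$ with $B_cz=B_cw$. Equation (16) and orthogonality give $0\le\mathcal H[w-z]=\mathcal H[w]+\mathcal H[z]$. With Eq. (17), this yields

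$$
\mathcal H[w]\ge c\|B_cw\|^2\ge0\qquad\text{on }\ker\Pi_1 .
\tag{19}
$$

*Time evolution.* Both subspaces are invariant, and $\mathcal H$ is conserved on each. By Eq. (17), the component in $N_1$ is bounded. For the component in $\ker\Pi_1$, Eq. (19) allows us to use the Schwarz inequality:

$$
\left|\frac{d}{dt}\|w\|^2\right|\le2\big|\langle(1-\Pi_1)\Sigma w,\mathcal Hw\rangle\big|\le C\|w\|_E\sqrt{\mathcal H[w]} .
$$

Hence $(\|w\|^2+\mathcal H[w])^{1/2}$, which is equivalent to $\|w\|_E$, has a derivative bounded by $C\sqrt{\mathcal H[w]}$. This proves Eq. (12) for data in the domain of $\mathcal D$, and for all data by density. Equations (17) and (19) also bound $\|B_cw(t)\|$ uniformly in time, which completes the proof of Result 3.

A convenient sufficient condition for (ii) is that, on the circles,

$$
(2dJ)^2\sup_{\langle{\bf ij}\rangle}\|X_{\bf i}(\omega)\|\,\|X_{\bf j}(\omega)\|<1 .
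\tag{20}
$$

Indeed, the spectral radius of $JXA$ is at most the norm of the symmetric matrix $J\|X_{\bf i}\|^{1/2}A_{\bf ij}\|X_{\bf j}\|^{1/2}$. That norm is bounded by the supremum of the row sums.

### D. Modulational stability

An exponentially growing perturbation of size $\delta$ becomes large in a time of order $\ln(1/\delta)$. A linearly stable soliton survives much longer in the full nonlinear dynamics.

Consider an energy-conserving solution of Eq. (9), continuous in the energy norm, with small $\|f(0)\|_E=\delta$. Its energy relative to the soliton is exactly $\langle f,Df\rangle-J\langle\delta\psi,A\delta\psi\rangle$. As long as $\|f\|_E\le1/2$, conservation of this quantity gives $\|f\|_E^2\le C(\delta^2+\|f\|^2)$. The nonlinear terms of Eq. (9) have norm at most $C\|f\|_E^2$.

The linear propagator satisfies $\mathcal U(t)^\dagger=\Sigma\,\mathcal U(-t)\Sigma$. The bound (12) therefore holds in the norm dual to $\|\cdot\|_E$, and by interpolation in $\|\cdot\|$. Duhamel's formula gives

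$$
\|f(t)\|\le C(1+t)\delta+C\int_0^t(1+t-t')\big(\delta^2+\|f(t')\|^2\big)dt' .
$$

By a continuity argument, $\|f(t)\|\le2C(1+t)\delta$ as long as $\delta(1+t)^3$ is sufficiently small. Consequently,

$$
\|f(t)\|_E\le C\delta^{2/3}\qquad\text{for }0\le t\le c\,\delta^{-1/3}.
\tag{21}
$$

## VI. Stable solitons in the phase diagram

### A. Vicinity of the Mott lobes

The boundary of the lobe with filling $n$ is given by

$$
\mu=n-1+\nu,\qquad \frac1{2dJ}=\bar\chi=\frac{n+1}{1-\nu}+\frac n\nu=\frac{n+\nu}{\nu(1-\nu)},\qquad0<\nu<1 .
\tag{22}
$$

Its tip lies at $\nu=\sqrt{n(n+1)}-n<1/2$. A *checkerboard* core has two different occupations on the two sublattices of the nodal plane. For $d=1$ it is a single site with either occupation.

**Result 4.** *In every dimension, each point listed below has a neighborhood in whose SF part the on-site soliton with the indicated core is linearly stable.*

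| | Point of the phase diagram | Core |
|---|---|---|
| (a) | Boundary of lobe $n\ge2$ with $\nu\le1/2$, including the tip | $m=n-2$ |
| (b) | Boundary of lobe $n\ge3$ with $\nu\ge1/2$ | $m=n-3$ |
| (c) | $\mu=n$, $J=0$, where two lobes meet | $m=n+3$, or $m=n-2$ if $n\ge2$ |
| (d) | Tip of the first lobe | Checkerboard of $4$ and $8$ |

As any of these points is approached, $|\eta_l|\le\eta_\infty\to0$. Outside the core, the local spectra and responses therefore converge, uniformly in $l$, to their zero-field values. It suffices to check (i) and Eq. (20) in this limit. On the boundary (22), the limiting excitation energies form the two increasing sequences

$$
\nu,\ 1+2\nu,\ 3+3\nu,\dots\qquad\text{and}\qquad1-\nu,\ 3-2\nu,\ 6-3\nu,\ 10-4\nu,\dots,
\tag{23}
$$

of which the first ends after $n$ terms.

*Cases (a) and (b).* Here $\Omega_m=1+\nu$ and $2+\nu$, respectively. We take the disk centered at $\Omega_m$ with radius

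$$
\rho=\frac{n-1}{n}\min(\nu,1-\nu).
$$

Its real points lie in $(1,1+2\nu)$ in case (a) and in $(1+2\nu,3)$ in case (b). These intervals contain neither $1+\Omega_m$ nor any of the levels (23), so (i) holds.

For Eq. (20), we show that all four responses $\chi_m(\pm\omega)$ and $\chi_n(\pm\omega)$ are smaller than $\bar\chi$ in modulus on the circle. Since $m+1\le n-1$ and $\rho(1-\rho)>\frac{n-1}n\nu(1-\nu)$,

$$
|\chi_m(-\omega)|\le\frac{m+1}\rho+\frac m{1-\rho}\le\frac{m+1}{\rho(1-\rho)}<\frac n{\nu(1-\nu)}<\bar\chi .
$$

Both denominators of $\chi_m(\omega)$ exceed one in modulus, so $|\chi_m(\omega)|<2m+1<\bar\chi$. In case (b) we have $\mathrm{Re}\,\omega>2$, and the same reasoning gives $|\chi_n(\pm\omega)|<2n+1<\bar\chi$. In case (a) we use $|\omega-1+\nu|\ge(n+1)\nu/n$ and $|\omega-\nu|>1-\nu\ge\nu$, which give

$$
|\chi_n(\pm\omega)|\le\frac n\nu+n+1<\bar\chi .
$$

*Case (c).* The limiting levels are $0,1,3,6,\dots$, while $\Omega_m\to2$. The disk $|\omega-2|\le1/2$ satisfies (i). All responses stay bounded on its boundary, so Eq. (20) holds for small $J$.

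*Case (d).* Here $\nu=\sqrt2-1$, and we take disks of radius $0.4$ around $\Omega_4=3-\nu$ and $\Omega_8=7-\nu$. Comparison with Eq. (23) gives (i). On the circle around $\Omega_m$, Eq. (3) bounds $|\chi_m(\omega)|$ by $8/0.4+9/0.6=35$, and every other response by $0.9$. No two sites with the same core occupation are neighbors. Equation (20) thus follows from $35\times0.9<17+12\sqrt2=(2dJ)^{-2}$. This completes the proof of Result 4.

In cases (a) and (b) the solitons have a dip in the total density as well as a node of the condensate. Together they cover the whole boundary of every lobe with $n\ge3$, on both the hole-like and the particle-like side.

### B. Arbitrary point of the superfluid phase

Far from the lobes, $J$ is not small and Eq. (20) may fail. We then use the sign of the response at high frequencies. Let $M(k)=\lfloor k^2/2-\mu k\rfloor$.

**Result 5.** *Fix $d\ge1$ and any SF point with $\mu>-1$. For every sufficiently large integer $k$, the on-site soliton with a checkerboard core of occupations $M(k)$ and $M(2k)$ is linearly stable.*

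We first locate the gaps outside the core. For every $\theta>0$ one has $\pm(a+a^\dagger)\le\theta\hat n+1/\theta$. Taking $\theta=k^{-1/2}$ in the min-max principle shows that the $k$th excited level of $h(\eta_l)$ is $\varepsilon_k+O(\sqrt k)$, uniformly in $l$.

The frequency $\Omega_{M(k)}=M(k)-1-\mu$ lies between $\varepsilon_k$ and $\varepsilon_{k+1}$, at distance $k/2+O(1)$ from both. The same applies with $2k$ in place of $k$. For large $k$, both core frequencies are therefore at least $k/3$ away from all spectra of $D_{\bf i}$ outside the core.

Let $m$ be either of the two occupations and $m'$ the other. We write $\omega=\Omega_m+\zeta$ and choose the disk whose real diameter is

$$
-1-3dJ\le\zeta\le\tfrac12 .
\tag{24}
$$

Condition (i) holds for large $k$. All the estimates below refer to $k\to\infty$ and are uniform in the site, in $s$, and on the boundary circle.

Let $Q$ project on the $\alpha$ components of the core sites with occupation $m$. It commutes with $X$, and $QAQ=0$ because of the checkerboard structure. On the range of $Q$, the response is

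$$
\chi_m(\omega)=\frac{m+\zeta}{\zeta(1-\zeta)} .
$$

All other responses are small. Outside the core we use

$$
(D\mp\omega)^{-1}=\mp\omega^{-1}\pm\omega^{-1}D(D\mp\omega)^{-1}.
$$

The vectors $Db$ and $Db'$ are uniformly bounded, $\|(D\mp\omega)^{-1}\|=O(1/k)$, and $\|b\|^2-\|b'\|^2=\langle[a,a^\dagger]\rangle=1$. Hence

$$
X_{\bf i}(\omega)=-m^{-1}[\mathrm{diag}(1,-1)+o(1)] .
$$

On the core, Eq. (3) shows that the $\beta$ responses are $O(1/m)$ and that

$$
\chi_{m'}(\omega)=-\frac1m\left[\frac{m^2}{(m-m')^2}+o(1)\right].
$$

The bracket tends to $1/9$ or $16/9$. On the complement of $Q$ we thus have $X=-[G+o(1)]/m$, where $G$ is diagonal and bounded, and its $\alpha$ entries lie between $0$ and $2$.

The block of $1-sJXA$ on this complement is $1+O(1/m)$ and can be eliminated. After multiplication by $\zeta(1-\zeta)$, the Schur complement on the range of $Q$ is

$$
\zeta(1-\zeta)+s^2J^2\,QAGAQ+o(1).
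\tag{25}
$$

Since $A$ does not mix $\alpha$ and $\beta$, only the $\alpha$ entries of $G$ contribute. The second term of Eq. (25) is therefore self-adjoint, with spectrum in $[0,8d^2J^2]$. For $g$ in this interval, the zeros of $\zeta(1-\zeta)+g$ are

$$
\zeta=\tfrac12\pm\sqrt{\tfrac14+g}.
$$

One lies in $[-\sqrt8\,dJ,0]$ and the other in $[1,\infty)$. Neither is on the boundary of the disk (24). By compactness, the leading part of Eq. (25) has an inverse bounded independently of $k$, $s$ and $\zeta$. The full operator is then invertible for large $k$. This verifies (ii), and Result 3 gives Result 5.

## VII. Conclusion

We have studied standing dark solitons of the Gutzwiller equations on the infinite lattice. Their condensate profiles exist exactly in the SF phase and are unique. The two types computed in Ref. [9] are exponentially unstable at every SF point when $d\ge2$.

This instability depends on how the nodal plane is filled. For $\mu>-U$, the same on-site profile with a suitable inverted core is linearly stable in every dimension. In this range of $\mu$, stable dark solitons therefore exist wherever dark solitons exist at all. Near the boundaries of the lobes with $n\ge3$, and near the tip of the second lobe, a uniform plane with two or three missing atoms per site is sufficient.

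These results concern the Gutzwiller theory, which neglects intersite quantum correlations and atom losses. The large occupations in Result 5 establish existence but are not a practical proposal; the cores of Result 4 are the natural candidates for experiments. Nonlinear stability has been shown only up to the time in Eq. (21). We have not decided whether stable solitons exist for $\mu\le-U$, or whether the lowest modes are always unstable against purely planar perturbations, as the numerical results of Ref. [9] indicate.
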